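\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{hyp}{Hypothesis}
\newtheorem{step}{Summary of Step}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\sx}{\mathsf{x}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\id}{id}

\title{Analytic and non-analytic periodic solutions of differential equations with state-dependent delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

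\begin{document}
\maketitle

\begin{abstract}
Periodic solutions of analytic differential equations with constant delay are analytic. Mallet-Paret and Nussbaum asked whether this remains true when the delay depends on the state. We answer the question for their model equation $\eps\dot x(t)=-x(t)-kx(t-1-x(t))$, for every $k>1$ outside a countable set of irrational numbers. The method asks for a phase in which the delay is an exact phase shift. A periodic solution is analytic if the rotation number of its delay map is Diophantine, and it is not analytic if this number is rational. For a residual set of rotation numbers it is nowhere analytic. All three cases occur.
\end{abstract}

\section{Introduction}

In many feedback systems the time delay depends on the state of the system; see~\cite{HKWW} for a survey. The basic class of model equations is
\begin{equation}\label{eq:sdde}
\dot x(t)=f\big(x(t),\,x(t-r(x(t)))\big),\qquad x(t)\in\R .
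\end{equation}
Its standard example, whose periodic solutions have been studied in depth by Mallet-Paret and Nussbaum~\cite{MPN92,MPN11}, is
\begin{equation}\label{eq:model}
\eps\dot x(t)=-x(t)-k\,x(t-1-x(t)),\qquad \eps>0,\quad k>1 .
\end{equation}

If $f$ and $r$ are smooth, then repeated differentiation of~\eqref{eq:sdde} shows that periodic solutions are $C^\infty$. If $f$ is analytic and $r$ is constant, they are real analytic by a theorem of Nussbaum~\cite{Nus73}. Mallet-Paret and Nussbaum raised the question of analyticity for state-dependent delay; see~\cite{MPN14,Kri14}. They showed that analyticity can fail when the delay is a prescribed function of time~\cite{MPN14}. In~\eqref{eq:model}, however, the delay is built from the unknown solution and cannot be chosen. To our knowledge, it has not been decided for any non-constant periodic solution of~\eqref{eq:model} whether it is analytic.

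Here we answer the question, using the notation of the phase reduction method of Bick, Rink and de Wolff~\cite{BRW}. They describe an invariant torus of a delay equation by a phase vector field, an embedding of the state and an embedding of the history. The first two satisfy a differential equation, the third satisfies a transport equation, and the choice of phase is left free to simplify the result. For a periodic orbit of~\eqref{eq:sdde}, with phase dynamics $\dot\phi=v(\phi)$, these \emph{conjugacy equations} read
\begin{equation}\label{eq:conj}
\begin{aligned}
e'(\phi)\,v(\phi)&=f\big(e(\phi),\,E(\phi,-r(e(\phi)))\big),\\
\partial_\phi E(\phi,s)\,v(\phi)&=\partial_sE(\phi,s),\qquad E(\phi,0)=e(\phi).
\end{aligned}
\end{equation}
In~\cite{BRW} the delay acts as a phase shift to first order in the coupling. We ask whether the phase can be chosen so that the delay is \emph{exactly} a constant phase shift, and we show that this governs analyticity.

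For a solution $x$ with period $p$, define the \emph{delay map}
\[
\eta(t)=t-r(x(t)),\qquad\text{so that}\qquad \eta(t+p)=\eta(t)+p .
\]
When $\eta$ is a homeomorphism, its \emph{rotation number} is
\[
\varrho=\lim_{n\to\infty}\frac{t-\eta^n(t)}{np}.
\]
We call $\varrho$ \emph{Diophantine} if there are $\gamma,\tau>0$ with
\begin{equation}\label{eq:dio}
|e^{2\pi in\varrho}-1|\ge\gamma|n|^{-\tau}\qquad\text{for all } n\in\Z\setminus\{0\}.
\end{equation}
Almost every real number is Diophantine. Let $\mathcal E$ be the set of algebraic units in the interval $(1,\frac{1+\sqrt5}{2}]$. This set is countable and contains no rational number. Our main result is the following.

\begin{theorem}\label{thm:model}
Let $k>1$ with $k\notin\mathcal E$. There is a residual set $\mathcal R_k\subset\R$ with the following property. For every $\eps>0$ and every non-constant periodic solution $x$ of~\eqref{eq:model}, the delay map is a diffeomorphism, and:
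\begin{itemize}
\item[(a)] if $\varrho$ is Diophantine, then $x$ is real analytic;
\item[(b)] if $\varrho$ is rational, then $x$ is not real analytic;
\item[(c)] if $\varrho\in\mathcal R_k$, then $x$ is not real analytic on any open interval.
\end{itemize}
Moreover, the rotation numbers of these solutions fill an open interval as $\eps$ varies. Hence each of the three cases occurs.
\end{theorem}

It rests on two criteria that hold for a larger class of equations. Neither needs a smallness or non-degeneracy assumption.

\begin{theorem}\label{thm:general}
Let $f$ and $r$ be real polynomials, and let $x$ be a non-constant periodic solution of~\eqref{eq:sdde}.
\begin{itemize}
\item[(i)] Suppose that $f(x,y)=f_0(x)+f_1(x)y$ with $f_1\not\equiv0$. If $x$ is real analytic, then $\eta$ is a diffeomorphism that is analytically conjugate to a rotation.
\item[(ii)] If $\eta$ is a diffeomorphism with Diophantine rotation number, then $x$ is real analytic.
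\end{itemize}
\end{theorem}

We prove Theorem~\ref{thm:general} in four steps in Section~\ref{sec:method}. The first step derives the conjugacy equations for a phase in which the delay is a shift. The second continues an analytic solution and its delay map to a Riemann surface. The third uses the geometry of this surface to construct the phase, which proves~(i). The fourth splits the linearized conjugacy equations into tangential and normal parts, which proves~(ii). In Section~\ref{sec:compute} we study the delay maps of~\eqref{eq:model}. In Section~\ref{sec:occur} we deduce Theorem~\ref{thm:model} and show that non-analytic solutions are generic near the Hopf bifurcation.

These results relate to earlier work in three ways. First, the role of the delay map is known for prescribed delays. Mallet-Paret and Nussbaum~\cite{MPN14,MPN19} connect analyticity with its attracting and repelling periodic points, and Otto, M\"uller and Radons~\cite{OMR} classify delays by whether it is conjugate to a rotation. In those works the delay map is given. For~\eqref{eq:model} it is only as regular as the solution, and we replace the evaluation of a local obstruction by a global argument. Second, analyticity has been proved for other kinds of state dependence, namely for threshold delays~\cite{Kri14} and for certain delays governed by their own differential equation~\cite{Hu17}. The closest precedent for~(ii) is due to He and de la Llave~\cite{HdlL}. They conjugate the delay map to a rotation inside a KAM scheme, and obtain analytic quasi-periodic solutions of forced equations for parameter sets of positive measure. Third, the parameterization method yields smooth periodic solutions of equations such as~\eqref{eq:sdde}~\cite{YGL}. Theorem~\ref{thm:model} shows that in general they cannot be sought among analytic functions.

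\section{Analyticity criteria for polynomial equations}\label{sec:method}

Throughout this section we assume the following.

\begin{hyp}\label{hyp:1}
The functions $f$ and $r$ are real polynomials, and $x:\R\to\R$ is a non-constant solution of~\eqref{eq:sdde} with period $p>0$. In particular, $x$ and $\eta$ are $C^\infty$.
\end{hyp}

In Steps 2 and 3 only, we add the assumptions of Theorem~\ref{thm:general}(i).

\begin{hyp}\label{hyp:2}
We have $f(x,y)=f_0(x)+f_1(x)y$ with $f_1\not\equiv0$, and $x$ is real analytic.
\end{hyp}

\subsection{Step 1: Derivation of the conjugacy equations}

\begin{step}[cf.\ Lemma~\ref{lem:conj}]
Every choice of phase gives a solution of~\eqref{eq:conj}. If the phase conjugates the delay map to a rotation, the history can be eliminated, and a polynomial system with a constant shift remains.
\end{step}

\begin{defn}
A \textbf{phase coordinate} is a $C^\infty$ map $h:\R\to\R$ with $h'>0$ and $h(\phi+2\pi)=h(\phi)+p$. It is a \textbf{phase-shift coordinate} if
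\[
\eta(h(\phi))=h(\phi-\rho)\qquad\text{for some }\rho\in\R\text{ and all }\phi\in\R .
\]
We then write $(\sigma g)(\phi)=g(\phi-\rho)$ for any function $g$.
\end{defn}

\begin{lemma}\label{lem:conj}
For every phase coordinate $h$, the functions
\[
e=x\circ h,\qquad v=1/h',\qquad E(\phi,s)=x(h(\phi)+s)
\]
solve~\eqref{eq:conj}. If $h$ is a phase-shift coordinate, then $\eta$ is a diffeomorphism, $\rho=2\pi\varrho$, and
\begin{equation}\label{eq:shift}
F_1:=e'-h'f(e,\sigma e)=0,\qquad F_2:=\sigma h-h+r(e)=0 .
\end{equation}
\end{lemma}

\begin{proof}
The first claim is the chain rule. The delayed state is
\[
E(\phi,-r(e(\phi)))=x(\eta(h(\phi))),
\]
and this equals $\sigma e$ in a phase-shift coordinate. Hence $F_1=0$. The equation $F_2=0$ restates $\eta\circ h=\sigma h$. Finally, $\eta^n(h(\phi))=h(\phi-n\rho)$ gives $\rho=2\pi\varrho$.
\end{proof}

\subsection{Step 2: Continuation to a Riemann surface}

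\begin{step}[cf.\ Lemma~\ref{lem:surface}]
We let the phase range over the Riemann surface $\cS$ of the solution. The delay equation expresses the delayed state rationally in the present state and its derivative. Therefore the delay map extends to a holomorphic map from all of $\cS$ to itself.
\end{step}

We recall the classical analytic configuration~\cite{Weyl}. A \emph{function element} is a pair $(\alpha,\beta)$ of meromorphic germs at $0\in\C$ such that $\alpha$ is non-constant and $z\mapsto(\alpha(z),\beta(z))$ is injective near $0$. Two pairs are identified if they differ by a holomorphic change of $z$. A representative on a small disc defines an element at each point of that disc. With these discs as charts, each connected component of the space of elements is a Riemann surface. It carries two meromorphic functions $\st$ and $\sx$, whose values at an element are $\alpha(0)$ and $\beta(0)$.

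We use the following property of this space.
\begin{itemize}
\item[($*$)] Let $\alpha,\beta$ be meromorphic on a connected Riemann surface $Y$, with $\alpha$ non-constant. Then they define a holomorphic map $\Xi$ from $Y$ into one component, and $(\st,\sx)\circ\Xi=(\alpha,\beta)$.
\end{itemize}
To see this, choose a coordinate at a point of $Y$ in which $\alpha=\text{const}+z^n$ or $\alpha=z^{-n}$. Let $l$ be the greatest common divisor of $n$ and the exponents in the Laurent series of $\beta$. Then $(\alpha,\beta)$ is a function of $z^l$, and as such it is a function element. We let $\Xi$ send the point to this element. In charts, $\Xi$ is the map $z\mapsto z^l$.

For $t\in\R$, let $\iota(t)$ be the element $(t+z,\,x(t+z))$. Let $\cS$ be the component that contains these elements. The map $\iota:\R\to\cS$ is a real analytic immersion.

\begin{lemma}\label{lem:surface}
There are a holomorphic map $\Phi:\cS\to\cS$ and an automorphism $\Psi$ of $\cS$ such that
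\begin{gather}
\st\circ\Phi=\st-r(\sx),\qquad \sx\circ\Phi=\frac{d\sx/d\st-f_0(\sx)}{f_1(\sx)},\label{eq:Phi}\\
\st\circ\Psi=\st+p,\qquad \sx\circ\Psi=\sx .\label{eq:Psi}
\end{gather}
They commute, and they satisfy $\Phi(\iota(t))=\iota(\eta(t))$ and $\Psi(\iota(t))=\iota(t+p)$.
\end{lemma}

\begin{proof}
Since $\sx$ is non-constant, $f_1(\sx)\not\equiv0$. So the right-hand sides of~\eqref{eq:Phi} are meromorphic on $\cS$. By~\eqref{eq:sdde} and the identity theorem, near $\iota(\R)$ they equal $\eta(\st)$ and $x(\eta(\st))$. The first is non-constant, so ($*$) defines $\Phi$.

Where $\eta'(t)\neq0$, the element $\Phi(\iota(t))$ is $\iota(\eta(t))$. By continuity this holds for all $t$, and in particular $\Phi$ maps into $\cS$. In the same way, the pairs $(\st\pm p,\sx)$ define maps that send $\iota(t)$ to $\iota(t\pm p)$. These maps are inverse to each other and commute with $\Phi$ on $\iota(\R)$, and hence on $\cS$.
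\end{proof}

\subsection{Step 3: Construction of an analytic phase-shift coordinate}

\begin{step}[cf.\ Lemmas~\ref{lem:growth} and~\ref{lem:metric}]
We find a metric on $\cS$ that $\Phi$ does not expand. Since $\eta$ has degree one, it must then preserve arc length along the orbit, and arc length is the required phase. If $\cS$ is hyperbolic, the Poincar\'e metric serves. The only delicate case is $\cS=\C$, which we treat first.
\end{step}

The next lemma compares the growth of a function with that of its composition with $\Phi$, in the spirit of~\cite{Clunie}.

\begin{lemma}\label{lem:growth}
Suppose that $\cS=\C$ and $\Psi(z)=z+1$. Then $\Phi$ is a translation.
\end{lemma}

\begin{proof}
The function $\Phi(z)-z$ is entire and $1$-periodic. Suppose that it is not constant. Then $\Phi$ is transcendental. Write $\mathbb D_R=\{|z|<R\}$. Below, $R$ is large and $C$ denotes constants independent of $R$.

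\smallskip\noindent\textsc{Covering.} We claim that
\begin{equation}\label{eq:cover}
\Phi(\mathbb D_{R+1})\supset\mathbb D_{R^2}.
\end{equation}
We use Schottky's theorem in the form given in~\cite{Ahl}: if $g$ is holomorphic on $\mathbb D_1$ and omits $0$ and $1$, then $|g(z)|\le e^{21}\max(1,|g(0)|)^3$ for $|z|\le\frac12$.

Let $|w|<R^2$. If $\Phi$ omitted both $w$ and $w+1$ on $\mathbb D_R$, then Schottky's theorem for $g(z)=\Phi(Rz)-w$ would give $|\Phi|\le CR^6$ on $\mathbb D_{R/2}$. For large $R$ this is impossible, because $\Phi$ is transcendental. So $w$ or $w+1$ lies in $\Phi(\mathbb D_R)$. Since $\Phi(z-1)=\Phi(z)-1$, the claim follows.

\smallskip\noindent\textsc{Growth.} For a meromorphic function $g$, put
\[
a(R,g)=\frac1\pi\int_{\mathbb D_R}\frac{|g'|^2}{(1+|g|^2)^2},\qquad T(R,g)=\int_0^Ra(u,g)\,\frac{du}{u}.
\]
We use three standard facts~\cite[Chapters 1 and 2]{Hayman}.
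\begin{itemize}
\item $T(R,g)$ differs from the Nevanlinna characteristic by a bounded term.
\item The characteristic of a rational expression in $g_1,\dots,g_n$ is at most $C\sum_jT(R,g_j)+C$.
\item $T(R,g')\le C\,T(2R,g)+C\log R$ for all large $R$, by the lemma on the logarithmic derivative.
\end{itemize}
Let $\cT(R)=T(R,\st)+T(R,\sx)$. As $\sx$ is non-constant and $1$-periodic, $a(R,\sx)\ge R/C$. Hence
\begin{equation}\label{eq:lower}
\cT(R)\ge R/C .
\end{equation}
By~\eqref{eq:Phi} and the three facts,
\[
T(R,\st\circ\Phi)+T(R,\sx\circ\Phi)\le C\,\cT(2R).
\]
On the other hand, \eqref{eq:cover} and a change of variables give
\[
a(R^2,g)\le a(2R,g\circ\Phi)\le T(6R,g\circ\Phi).
\]
We also have $T(R^2,g)\le T(1,g)+2\log R\cdot a(R^2,g)$. Taking $g=\st$ and $g=\sx$, we find
\[
\cT(R^2)\le C\log R\cdot\cT(12R).
\]
With $R=Q^{2/3}$, this yields $\cT(Q^{4/3})\le Q^{1/6}\,\cT(Q)$ for all large $Q$. So $\cT(Q)/Q^{1/2}$ does not increase along a sequence $Q_{n+1}=Q_n^{4/3}$ with $Q_0$ large. This contradicts~\eqref{eq:lower}.
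\end{proof}

\begin{lemma}\label{lem:metric}
The surface $\cS$ carries a real analytic conformal metric for which $\Psi$ is an isometry and $\Phi$ does not increase the length of tangent vectors.
\end{lemma}

\begin{proof}
If $\cS$ is hyperbolic, take the Poincar\'e metric and apply the Schwarz--Pick lemma. Otherwise, by uniformization, $\cS$ is the sphere, a torus, $\C^*$ or $\C$.

By~\eqref{eq:Psi}, the orbit $\{\Psi^n(\iota(0)):n\in\Z\}$ is infinite and $\sx$ is constant on it. Since $\sx$ is non-constant, the orbit has no accumulation point in $\cS$. Hence $\cS$ is not compact.

Suppose that $\cS=\C^*$. Its automorphisms are $z\mapsto cz$ and $z\mapsto c/z$, so the property of the orbit forces $\Psi(z)=cz$ with $|c|\ne1$. The holomorphic function $\Phi(z)/z$ is $\Psi$-invariant. It descends to a compact torus and is therefore constant. Thus $\Phi$ and $\Psi$ both preserve $|dz|/|z|$.

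Suppose that $\cS=\C$. An infinite orbit of an affine automorphism with a fixed point has an accumulation point. So $\Psi$ is a translation, and we may assume that $\Psi(z)=z+1$. By Lemma~\ref{lem:growth}, $\Phi$ and $\Psi$ both preserve $|dz|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(i)]
Let $\ell(t)\,|dt|$ be the pull-back under $\iota$ of the metric in Lemma~\ref{lem:metric}. Then $\ell$ is positive, real analytic and $p$-periodic, and
\[
\ell(\eta(t))\,\eta'(t)\le\ell(t).
\]
Both sides have the same integral over $[0,p]$, because $\eta(p)=\eta(0)+p$. So they are equal for all $t$. Put
\[
\theta(t)=2\pi\int_0^t\ell\Big/\int_0^p\ell .
\]
Then $\theta\circ\eta-\theta$ is constant, and $h=\theta^{-1}$ is an analytic phase-shift coordinate.
\end{proof}

\begin{remark}
Theorem~\ref{thm:general}(i) fails for general analytic coefficients. With $r(x)=\frac\pi2+\frac32x$, the function $x(t)=\cos t$ solves
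\[
\dot x(t)=\frac{x(t)\cos r(x(t))-x(t-r(x(t)))}{\sin r(x(t))},
\]
although $\eta'(t)=1+\frac32\sin t$ changes sign.
\end{remark}

\subsection{Step 4: Regularity for Diophantine rotation numbers}

\begin{step}[cf.\ Lemmas~\ref{lem:split} and~\ref{lem:gain}]
We split the linearization of~\eqref{eq:shift} into a tangential and a normal equation. Small divisors occur only in the tangential one, while the normal one gains derivatives. This gives a bound for one extra derivative of the solution, uniformly in a family of exponential weights. Analyticity follows.
\end{step}

Assume that $\eta$ is a diffeomorphism and that~\eqref{eq:dio} holds. By the theorem of Herman and Yoccoz~\cite{Her79,Yoc84}, a $C^\infty$ orientation-preserving circle diffeomorphism with Diophantine rotation number is $C^\infty$ conjugate to a rotation. So there is a phase-shift coordinate $h$. Write $h(\phi)=\frac{p}{2\pi}\phi+H(\phi)$ and $u=(H,e)$. Then $u$ is smooth and $2\pi$-periodic. The map $F=(F_1,F_2)$ in~\eqref{eq:shift} is a polynomial in $u$, $\sigma u$ and $u'$. We denote its degree by $d$.

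The following splitting corresponds to the one in~\cite{BRW}. The cancellation in it is the usual one of KAM theory.

\begin{lemma}\label{lem:split}
Write a variation of $u$ as $\tilde u=(h'g,\;e'g+Y)$, and let $G=DF(u)\tilde u$. Then
\begin{align}
\sigma g-g&=\frac{G_2-r'(e)Y}{\sigma h'},\label{eq:tan}\\
Y'&=a_1Y+a_2\,\sigma Y+G_1+a_3G_2,\label{eq:nor}
\end{align}
where $a_1,a_2,a_3$ are polynomials in $e$, $\sigma e$, $\sigma e'$, $h'$ and $1/\sigma h'$.
\end{lemma}

\begin{proof}
Evaluate the partial derivatives $f_x,f_y$ at $(e,\sigma e)$. A direct computation gives
\begin{align*}
G_2&=g\,F_2'+(\sigma h')(\sigma g-g)+r'(e)Y,\\
G_1&=g\,F_1'+g'F_1+Y'-h'\big[f_xY+f_y\,\sigma Y+f_y\,(\sigma e')(\sigma g-g)\big].
\end{align*}
Here $F_1=F_2=0$ identically. The first line is~\eqref{eq:tan}, and inserting it into the second gives~\eqref{eq:nor}.
\end{proof}

For $\delta\ge0$ and $N\in\mathbb N$, let $m(n)=e^{\delta\min(|n|,N)}$. For a smooth periodic function $b$ with Fourier coefficients $\hat b_n$, put
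\[
\|b\|_s=\sum_{n\in\Z}m(n)(1+|n|)^s|\hat b_n| .
\]
This is finite because $m$ is bounded. Since $m(n+l)\le m(n)m(l)$, we have $\|ab\|_s\le\|a\|_s\|b\|_s$. Moreover $\|\sigma b\|_s=\|b\|_s$ and $\|b\|_{s+1}=\|b\|_s+\|b'\|_s$. Define
\[
R_s=\|H\|_{s+1}+\|e\|_{s+1}+\|1/h'\|_s .
\]

\begin{lemma}\label{lem:gain}
Fix an integer $s>\tau+2$. There is a non-decreasing function $\Gamma>0$, independent of $\delta$ and $N$, such that $R_{s+1}\le\Gamma(R_s)$.
\end{lemma}

\begin{proof}
We write $\lesssim$ for inequalities up to a factor that is a non-decreasing function of $R_s$ and is independent of $\delta$, $N$ and the integer $K\ge1$ below. For $I\subset\Z$, put $[b]_I=\sum_{n\in I}m(n)|\hat b_n|$. We write $[b]_{>L}$ when $I=\{|n|>L\}$.

Let $u_K$ be the part of $u$ with frequencies $|n|\le K$, and let $\tilde u=u-u_K$. Then $\|\tilde u\|_1\lesssim K^{-s}$. Define $g$, $Y$ and $G$ from $\tilde u$ as in Lemma~\ref{lem:split}. Then
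\[
\|g\|_0+\|Y\|_0+\|G\|_0\lesssim K^{-s}.
\]
Expanding $F(u_K)=F(u-\tilde u)$ around $u$ gives $\|F(u_K)+G\|_0\lesssim K^{-2s}$. But $F(u_K)$ is a trigonometric polynomial of degree at most $dK$. Hence
\begin{equation}\label{eq:Gtail}
[G]_{>dK}\lesssim K^{-2s}.
\end{equation}

We need a product rule. Let $I^K$ be the set of integers within distance $K$ of $I$. If $\|a\|_s\lesssim1$ and $\|b\|_0\lesssim K^{-s}$, then
\begin{equation}\label{eq:prod}
[ab]_I\le\|a\|_0\,[b]_{I^K}+[a]_{>K}\,\|b\|_0\lesssim[b]_{I^K}+K^{-2s}.
\end{equation}
All the coefficients in Lemma~\ref{lem:split}, as well as $h'$ and $e'$, satisfy $\|a\|_s\lesssim1$.

For $L\ge dK$, the normal equation~\eqref{eq:nor} together with~\eqref{eq:Gtail} and~\eqref{eq:prod} gives
\[
[Y]_{>L+K}\le K^{-1}[Y']_{>L+K}\lesssim K^{-1}\big([Y]_{>L}+K^{-2s}\big).
\]
We start from $[Y]_{>dK}\lesssim K^{-s}$ and apply this $s$ times. The result is
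\[
[Y]_{>(d+s)K}\lesssim K^{-2s}.
\]
Put $L_0=d+s+2$. The tangential equation~\eqref{eq:tan} now gives
\[
[\sigma g-g]_{>(L_0-1)K}\lesssim K^{-2s}.
\]
Let $I=\{L_0K<|n|\le2L_0K\}$. The $n$th coefficient of $\sigma g-g$ is $(e^{-2\pi in\varrho}-1)\hat g_n$, so~\eqref{eq:dio} yields $[g]_{I^K}\lesssim K^{\tau-2s}$. By~\eqref{eq:prod} again,
\[
[u]_I=[\tilde u]_I\lesssim[g]_{I^K}+[Y]_I+K^{-2s}\lesssim K^{\tau-2s}.
\]
For $K=2^j$ with $j\ge0$, the sets $I$ cover $\{|n|>L_0\}$. Since $s>\tau+2$, we conclude that
\[
\|u\|_{s+2}\lesssim1+\sum_{j\ge0}2^{j(s+2)}\,2^{j(\tau-2s)}\lesssim1 .
\]
Finally, $\|1/h'\|_{s+1}\le\|1/h'\|_s+\|1/h'\|_s^2\,\|H''\|_s\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(ii)]
For fixed $N$, the quantity $R_s$ is a differentiable function of $\delta$, and
\[
\frac{dR_s}{d\delta}\le R_{s+1}\le\Gamma(R_s).
\]
Its value $R^0$ at $\delta=0$ does not depend on $N$. Hence $R_s\le R^0+1$ at $\delta_0=1/\Gamma(R^0+1)$, for every $N$. Letting $N\to\infty$ gives $\sum_ne^{\delta_0|n|}|\hat u_n|<\infty$. So $h$ and $e$ are real analytic, and so is $x=e\circ h^{-1}$.
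\end{proof}

\begin{remark}
This step adapts known techniques. That smooth Diophantine KAM tori of analytic systems are analytic is proved in~\cite{GEdlL} by a Newton scheme. The gain of derivatives from the quadratic remainder is the mechanism of paradifferential KAM theory~\cite{AS}. Exponential weights with a growing exponent are used in~\cite{FT}.
\end{remark}

\section{Computing delay maps for the model equation}\label{sec:compute}

We now turn to~\eqref{eq:model}, for which $\eta(t)=t-1-x(t)$. Theorem~\ref{thm:general}(i) leaves open the possibility that $\eta$ is conjugate to a rational rotation, and it does not say which rotation numbers occur. The following two lemmas deal with these points.

\begin{lemma}[No delay maps of finite order]\label{lem:finite}
Let $x$ be a non-constant solution of~\eqref{eq:model} with period $p$. Then $\eta'>0$. If $k\notin\mathcal E$, there are no integers $q\ge1$ and $l$ such that $\eta^q(t)=t-lp$ for all $t$.
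\end{lemma}

\begin{lemma}[Rotation numbers near the Hopf bifurcation]\label{lem:hopf}
Let $J\subset(\frac\pi2,\pi)$ be a compact interval. There is $c_0>0$ such that the following holds for $(\omega,c)\in J\times[0,c_0]$. There are numbers $A,B>0$ and a $2\pi$-periodic function $y$, with $(y,A,B)\in C^1\times\R^2$ Lipschitz in $(\omega,c)$, such that for $c>0$
\[
x(t)=\frac c\omega\,y(\omega t)
\]
is a non-constant solution of~\eqref{eq:model} with $\eps=1/(\omega A)$ and $k=B/A$. With $C=\cos\omega$, we have $A/B=-C+O(c^2)$ and $2\pi\varrho=\omega+O(c^2)$. Moreover,
\begin{equation}\label{eq:drift}
\cos2\pi\varrho+\frac AB=\frac{C(1+C)(7-4C)}{8(1-C)(5+4C)}\,c^2+O(c^3).
\end{equation}
The error terms are uniform in $\omega\in J$.
\end{lemma}

In the variable $\phi=\omega t$, the delay map of this solution is
\begin{equation}\label{eq:arnold}
\eta_{\omega,c}(\phi)=\phi-\omega-c\,y(\phi).
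\end{equation}
This formula also defines $\varrho$ at $c=0$. Note that the coefficient of $c^2$ in~\eqref{eq:drift} is negative, because $-1<C<0$.

\subsection{Delay maps of finite order}

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
We have
\[
\eta'=1-\dot x=1+\eps^{-1}(x+k\,x\circ\eta).
\]
At a zero of $\eta'$ we get $\dot x=1$, and hence $\eta''=1/\eps>0$. A periodic function cannot cross zero only upwards. So $\eta'$ has no zero, and its mean value is $1$. Thus $\eta'>0$.

Now suppose that $\eta^q=\id-lp$. We will show that $k\in\mathcal E$.

\smallskip\noindent\textsc{A finite system.} Put $x_j=x\circ\eta^j$, $D_j=(\eta^j)'$ and $w_j=\eta'\circ\eta^j$. These sequences are $q$-periodic in $j\in\Z$, and
\begin{equation}\label{eq:system}
\eps(w_j-1)=x_j+kx_{j+1},\qquad D_{j+1}=w_jD_j,\qquad x_j'=D_j-D_{j+1}.
\end{equation}
Since $D_0=1$, the functions $x_0,\dots,x_{q-1}$ solve a polynomial ordinary differential equation, as in the method of~\cite{KY}. So they are real analytic, and they generate a field $\mathbb F$ over $\C$. This field contains all $D_j$ and $w_j$ and is closed under differentiation. It is not algebraic over $\C$, because $x$ is non-constant.

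\smallskip\noindent\textsc{A degree on $\mathbb F$.} Choose a transcendence basis $\xi_1,\dots,\xi_n$ of $\mathbb F$ among the $x_j$, and put $\zeta_i=\xi_i/\xi_1$ for $i\ge2$. Let $\mathbb K$ be an algebraic closure of $\C(\zeta_2,\dots,\zeta_n)$. The field of formal Puiseux series in $1/\xi_1$ over $\mathbb K$ is algebraically closed, by the Newton--Puiseux theorem. So $\mathbb F$ embeds in it over $\C(\xi_1,\zeta_2,\dots,\zeta_n)$. Let $\deg g$ be the highest exponent of $\xi_1$ in the series $g$, and let $M=\max_j\deg D_j$.

The derivations $\xi_1\partial_{\xi_1}$ and $\partial_{\zeta_i}$ act termwise on Puiseux series and do not raise the degree. For $g\in\mathbb F$ we have
\[
g'=\frac{\xi_1'}{\xi_1}\,\xi_1\partial_{\xi_1}g+\sum_{i\ge2}\zeta_i'\,\partial_{\zeta_i}g,
\]
because both sides are derivations that agree on a transcendence basis. By~\eqref{eq:system}, $\deg\xi_i'\le M$. So $\xi_1'/\xi_1$ and $\zeta_i'=(\xi_i'-\zeta_i\xi_1')/\xi_1$ have degree at most $M-1$. Therefore
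\begin{equation}\label{eq:deg}
\deg g'\le\deg g+M-1\qquad\text{for all } g\in\mathbb F .
\end{equation}

\smallskip\noindent\textsc{Leading coefficients.} Let $b_j\in\mathbb K$ be the coefficient of $\xi_1^M$ in $D_j$, and put $d_j=b_j-b_{j+1}$. Not all $b_j$ vanish. If $b_j\neq0$, then $\deg w_j=\deg D_{j+1}-M\le0$, so $\deg w_j'<M$ by~\eqref{eq:deg}. Since $\eps w_j'=x_j'+kx_{j+1}'$, we obtain
\begin{equation}\label{eq:rec}
b_j\ne0\quad\Longrightarrow\quad d_j=-k\,d_{j+1}.
\end{equation}

Some $b_j$ does vanish. Otherwise all $w_j$ would have degree at most $0$. As $k>1$, the first equations in~\eqref{eq:system} can be solved for the $x_j$, which would then have degree at most $0$ too. This contradicts $\deg\xi_1=1$.

No two consecutive $b_j$ vanish. Otherwise there would be an index with $b_j\ne0=b_{j+1}=b_{j+2}$, contrary to~\eqref{eq:rec}.

Let $j<j'$ be successive indices with $b_j=b_{j'}=0$, and put $\nu=j'-j-1\ge1$. By~\eqref{eq:rec}, $d_{j'-i}=(-k)^id_{j'}$ for $0\le i\le\nu$. Also $d_{j'}=-b_{j'+1}$. Hence
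\[
b_{j+1}=\sum_{i=1}^{\nu}d_{j'-i}=P_\nu(k)\,b_{j'+1},\qquad
P_\nu(k):=-\sum_{i=1}^\nu(-k)^i=\frac{k\,(1-(-k)^\nu)}{1+k}.
\]
We multiply these relations over one period in $j$. As $b_{j+1}\neq0$, this gives
\[
P_{\nu_1}(k)\cdots P_{\nu_L}(k)=1
\]
for some $L\ge1$ and $\nu_1,\dots,\nu_L\ge1$. Thus $k$ is a root of an integer polynomial with leading coefficient $\pm1$ and constant term $-1$. So $k$ is an algebraic unit. Moreover, $|P_\nu(k)|\ge k>1$ for odd $\nu$, and $|P_\nu(k)|\ge k(k-1)$ for even $\nu$. The product can equal $1$ only if $k(k-1)\le1$. Hence $k\in\mathcal E$.
\end{proof}

\subsection{Second-order computation of the rotation number}

Hopf bifurcation for state-dependent delay is well known; see~\cite{Sie12}. We give a direct construction, since we need two parameters and an expansion.

\begin{proof}[Proof of Lemma~\ref{lem:hopf}]
The function $x$ solves~\eqref{eq:model} with the stated $\eps$ and $k$ if
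\begin{equation}\label{eq:y}
y'(\phi)+Ay(\phi)+By\big(\phi-\omega-c\,y(\phi)\big)=0 .
\end{equation}
Write $S=\sin\omega$ and $\lambda=e^{-i\omega}$, and let $b_\omega=b(\cdot-\omega)$ for any function $b$. For $c=0$, a solution is $y_0=\cos\phi$ with $A_0=-C/S$ and $B_0=1/S$. Note that $0<A_0<B_0$.

\smallskip\noindent\textsc{Existence.} The operator $Lz=z'+A_0z+B_0z_\omega$ has the symbol
\[
\Delta_n=in+A_0+B_0\lambda^n .
\]
We have $\Delta_{\pm1}=0$ and $\Delta_0=(1-C)/S>0$. For $|n|\ge2$ we have $\im\Delta_n=n-\sin(n\omega)/S\ne0$. So $|\Delta_n|/(1+|n|)$ is bounded away from zero for $n\ne\pm1$ and $\omega\in J$. Let $C^1_\perp$ be the space of periodic $C^1$ functions without first harmonic. Then
\[
\Lambda_\omega(z,\alpha,\beta)=Lz+\alpha\cos\phi+\beta\cos(\phi-\omega)
\]
is an isomorphism $C^1_\perp\times\R^2\to C^0$. Indeed, the first harmonic of the right-hand side determines $\alpha$ and $\beta$, the Cauchy--Schwarz inequality bounds $\sup|z|$, and the equation then bounds $z'$. The inverse is uniformly bounded and is Lipschitz in $\omega$.

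With $y=y_0+z$, $A=A_0+\alpha$ and $B=B_0+\beta$, equation~\eqref{eq:y} becomes
\[
(z,\alpha,\beta)=-\Lambda_\omega^{-1}\Big(\alpha z+\beta z_\omega+B\big[y(\phi-\omega-cy)-y(\phi-\omega)\big]\Big).
\]
On a ball of radius $b\le1$ in $C^1_\perp\times\R^2$, the mean value theorem shows that the right-hand side has norm $O(b^2+c)$ and Lipschitz constant $O(b+c)$. It is also Lipschitz in $(\omega,c)$. We choose $b$ small and then $c_0$ small. The contraction principle gives a solution that is Lipschitz in $(\omega,c)$ and has $0<A<B$.

\smallskip\noindent\textsc{Expansion.} We substitute $y=y_0+cy_1+c^2y_2$, $A=A_0+c^2A_2$ and $B=B_0+c^2B_2$, where $y_1,y_2\in C^1_\perp$ are trigonometric polynomials. If the terms of order $c$ and $c^2$ in~\eqref{eq:y} cancel, the contraction estimate shows that the true solution differs from these expressions by $O(c^3)$.

At order $c$ we need
\[
Ly_1=B_0\,y_0\,y_{0,\omega}'=\tfrac12+\tfrac12B_0\re(i\lambda e^{2i\phi}).
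\]
Since $\Delta_2=-(1-C)(1+2\lambda)/S$, the solution is
\[
y_1=\frac{S}{2(1-C)}+\re(\kappa e^{2i\phi}),\qquad \kappa=\frac{-i\lambda}{2(1-C)(1+2\lambda)} .
\]
At order $c^2$ we need
\[
\Lambda_\omega(y_2,A_2,B_2)=B_0\big[y_1\,y_{0,\omega}'+y_0\,y_{1,\omega}'-\tfrac12y_0^2\,y_{0,\omega}''\big].
\]
The first harmonic of this equation is $A_2+B_2\lambda=B_0W$, where
\[
W=\frac{i\lambda S}{2(1-C)}+i\kappa\Big(\lambda^2-\frac{\bar\lambda}2\Big)+\frac\lambda4+\frac{\bar\lambda}8 .
\]
Taking real parts, and using $|1+2\lambda|^2=5+4C$, we obtain
\begin{equation}\label{eq:AB}
\begin{gathered}
\frac AB=-C+c^2\re W+O(c^3),\\
\re W=\frac{1+C}2+\frac{8C^3+8C^2-8C-5}{4(1-C)(5+4C)}+\frac{3C}8 .
\end{gathered}
\end{equation}

\smallskip\noindent\textsc{Rotation number.} We look for an approximate phase-shift coordinate $h=\id+cH_1+c^2H_2$ for~\eqref{eq:arnold}, with shift $\omega+c^2\rho_2$. The equations at orders $c$ and $c^2$ are
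\[
H_1-H_{1,\omega}=\cos\phi,\qquad H_2-H_{2,\omega}=y_1-H_1\sin\phi-\rho_2 .
\]
The first is solved by $H_1=\frac12\cos\phi+\frac{S}{2(1-C)}\sin\phi$. Since $\lambda^2\neq1$, the second is solvable when its right-hand side has mean zero, that is, for $\rho_2=\frac{S}{4(1-C)}$. Then $h^{-1}\circ\eta_{\omega,c}\circ h$ is uniformly $O(c^3)$-close to the shift by $-(\omega+c^2\rho_2)$. Hence
\[
2\pi\varrho=\omega+c^2\rho_2+O(c^3),\qquad \cos2\pi\varrho=C-\frac{1+C}4\,c^2+O(c^3).
\]
Adding this to~\eqref{eq:AB} gives~\eqref{eq:drift}.
\end{proof}

\section{Analytic and non-analytic periodic solutions}\label{sec:occur}

We first classify the solutions of~\eqref{eq:model} by rotation number, and then show that an interval of rotation numbers is attained. Together with the inequality $\eta'>0$ in Lemma~\ref{lem:finite}, the next two propositions prove Theorem~\ref{thm:model}.

\begin{prop}\label{prop:class}
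Let $k>1$ with $k\notin\mathcal E$. Then statements (a), (b) and (c) of Theorem~\ref{thm:model} hold.
\end{prop}

\begin{proof}
Statement (a) is Theorem~\ref{thm:general}(ii). If $x$ is analytic and $\varrho=l/q$, then Theorem~\ref{thm:general}(i) gives $\eta^q=\id-lp$. This contradicts Lemma~\ref{lem:finite} and proves~(b).

For (c), let $Z_N$ be the set of triples $(\eps,p,x)$ with the following properties:
\begin{itemize}
\item $\eps,p\in[1/N,N]$, and $x$ is a solution of~\eqref{eq:model} with period $p$;
\item $\max x-\min x\ge1/N$;
\item $x$ extends holomorphically to the strip $|\im t|<1/N$, where it is bounded by $N$.
\end{itemize}
By Montel's theorem, $Z_N$ is compact for locally uniform convergence in the strip. The rotation number depends continuously on the circle homeomorphism. So $\varrho(Z_N)$ is compact. By (b) it contains no rational number, and hence it is nowhere dense. Let $\mathcal R_k$ be the residual set of irrational numbers that lie in no $\varrho(Z_N)$. Every non-constant analytic periodic solution belongs to some $Z_N$. So a solution with $\varrho\in\mathcal R_k$ is not analytic on all of $\R$.

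For such a solution, let $U\neq\R$ be the open, $p$-periodic set of points near which $x$ is analytic. On $U$, the functions $\eta$ and $x\circ\eta=-(\eps\dot x+x)/k$ are analytic, and $\eta'>0$. Therefore $\eta(U)\subset U$. As $\eta$ is smooth and $\varrho$ is irrational, Denjoy's theorem shows that every backward orbit of $\eta$ is dense modulo $p$. If $U$ were not empty, every backward orbit would meet $U$, and we would have $U=\R$. So $U$ is empty.
\end{proof}

\begin{prop}\label{prop:realize}
Let $k>1$, and define $\varrho_k\in(\frac14,\frac12)$ by $\cos2\pi\varrho_k=-1/k$. There is $\delta>0$ such that every $\varrho_*\in(\varrho_k,\varrho_k+\delta)$ is the rotation number of a non-constant periodic solution of~\eqref{eq:model}, for this $k$ and some $\eps>0$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:hopf} on an interval $J$ that contains $2\pi\varrho_k$ in its interior. Consider the continuous functions
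\[
\mu_1=\frac AB-\frac1k,\qquad \mu_2=\cos2\pi\varrho+\frac AB
\]
on a rectangle $J\times[0,c_1]$. Take $c_1$ small. Then $0<\varrho<\frac12$ on the rectangle, and $\mu_1$ has opposite signs on the two sides where $\omega\in\partial J$. We have $\mu_2=0$ for $c=0$. By~\eqref{eq:drift}, there is $\mu_*>0$ such that $\mu_2\le-\mu_*$ for $c=c_1$.

If $\varrho_*-\varrho_k>0$ is small, then $-\mu_*<\cos2\pi\varrho_*+1/k<0$. The Poincar\'e--Miranda theorem gives a point of the rectangle where
\[
\mu_1=0,\qquad \mu_2=\cos2\pi\varrho_*+1/k .
\]
At this point $c>0$, $B/A=k$ and $\varrho=\varrho_*$.
\end{proof}

In the two-parameter family of Lemma~\ref{lem:hopf}, non-analytic solutions are typical in the topological sense, while analytic ones have positive measure. The argument for the second fact goes back to Herman~\cite{Her77}.

\begin{cor}\label{cor:generic}
Let $J\subset(\frac\pi2,\pi)$ be a compact interval of positive length on which $-1/\cos\omega>\frac{1+\sqrt5}2$, and let $c_0$ be small. Then the solution in Lemma~\ref{lem:hopf} is non-analytic for all $(\omega,c)$ in an open dense subset of $J\times(0,c_0]$. For each $c\in(0,c_0]$, it is analytic for a set of $\omega$ of positive measure.
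\end{cor}

\begin{proof}
For small $c_0$ we have $k>\frac{1+\sqrt5}{2}$ throughout, so $k\notin\mathcal E$. Fix $c$. Since $y$ is Lipschitz in $\omega$, the map~\eqref{eq:arnold} is pointwise strictly decreasing in $\omega$. In such a family the rotation number is monotone, and it is strictly monotone wherever it is irrational~\cite[Section 11.1]{KH}. So every subinterval of $J$ contains an interior point at which $\varrho$ is a rational number $l/q$.

At this point the function $\eta_{\omega,c}^q-\id+2\pi l$ has a zero. By Lemma~\ref{lem:finite} it does not vanish identically. It is strictly decreasing in $\omega$, so after an arbitrarily small change of $\omega$ it takes both signs. This condition is open in $(\omega,c)$ and implies $\varrho=l/q$. The first claim now follows from Theorem~\ref{thm:model}(b).

For the second claim, let $V$ be the set of $\omega\in J$ at which $\varrho$ is Diophantine. As $2\pi\varrho=\omega+O(c^2)$, the set $\varrho(V)$ has positive measure. For $\omega\in V$, conjugate the whole family by the phase-shift coordinate of $\eta_{\omega,c}$. This shows that $|\varrho(\omega')-\varrho(\omega)|\le K_\omega|\omega'-\omega|$ for some $K_\omega$ and all $\omega'\in J$. So $V$ is a countable union of sets on which $\varrho$ is Lipschitz, and therefore $V$ is not a null set. Now apply Theorem~\ref{thm:model}(a).
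\end{proof}

\section{Discussion and outlook}

Nussbaum's theorem does not extend to state-dependent delay, even for a scalar equation in which $f$ and $r$ are both affine. The freedom to choose the phase in the conjugacy equations explains what takes its place. For~\eqref{eq:model} we have $x(t)=t-1-\eta(t)$, so the converse of Theorem~\ref{thm:general}(i) is immediate. A non-constant periodic solution is thus analytic precisely when an analytic change of time turns its delay into a constant phase shift.

This matters for Fourier methods, and for computer-assisted proofs of periodic solutions of state-dependent delay equations such as those in~\cite{vdB}. On the open dense set in Corollary~\ref{cor:generic}, the Fourier coefficients of the solution decay faster than any power, but not exponentially. An argument that places all the solutions for a parameter region in a space with exponential weights cannot succeed there.

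Several questions are not settled here. Among the irrational rotation numbers that are not Diophantine, we treat a residual set, but we do not give an exact arithmetic condition for analyticity. For rational rotation numbers we do not determine the set of times at which analyticity fails. For $k\in\mathcal E$, statement (a) and Proposition~\ref{prop:realize} still hold, but we have not excluded delay maps of finite order.

Finally, Step 2 needs the delayed state to be a single-valued function of the present state and its derivative. If $f$ has higher degree in its second argument, the map $\Phi$ becomes a correspondence and the Schwarz--Pick lemma no longer applies. It would be interesting to know whether Theorem~\ref{thm:general}(i) holds for all polynomials $f$ that depend on the delayed state, and for equations with several delays.

\end{document}
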